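\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional mean curvature flow of graphs]{Interior estimates and entire graphs for the fractional mean curvature flow}
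\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ecker--Huisken theorem for the fractional mean curvature flow, in every dimension and for every order $s\in(0,1)$. Every continuous entire graph, with no restriction on its growth, is the initial value of a graphical solution which exists for all time and consists of smooth hypersurfaces. The main step is an interior gradient estimate which involves neither the initial gradient nor the exterior values of the solution. It is polynomial in the oscillation, and its dependence on both the oscillation and the time is optimal. The solution is unique for uniformly continuous data. In contrast with the curve shortening flow, uniqueness fails for some smooth entire graphs, already in the plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with graphs that move by fractional mean curvature. The questions come from the local theory, which we recall first. The graph of a function $u(\cdot,t):\R^N\to\R$ moves by mean curvature when
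\begin{equation}\label{eq:MCF}
\de_tu=\sqrt{1+|\n u|^2}\;\mathrm{div}\bigg(\frac{\n u}{\sqrt{1+|\n u|^2}}\bigg).
\end{equation}
Ecker and Huisken proved that \eqref{eq:MCF} has a smooth solution for all $t>0$, first for Lipschitz initial data \cite{EH1}, and then for locally Lipschitz data of arbitrary growth \cite{EH2}. The second result, which is false for the heat equation, rests on purely interior estimates. The basic one bounds the gradient by the oscillation $M$ of the solution in a unit cylinder, see also Evans and Spruck \cite{ES}. Colding and Minicozzi \cite{CM} showed that the optimal bound has the form $\exp(C(1+M)^2)$. For $N=1$ the solution is unique, again without growth conditions, see Daskalopoulos and S\'aez \cite{DS}.

Our purpose is to decide which of these statements hold for the fractional flow. Let $N\geq1$, $s\in(0,1)$ and $K(Z):=|Z|^{-N-1-s}$ for $Z\in\R^{N+1}$. The fractional mean curvature \cite{CRS} of a set $E\subset\R^{N+1}$, at a point $X$ near which $\de E$ is smooth, is
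$$
H_E(X):=\frac12\,PV\int_{\R^{N+1}}\big(1_{E^c}(Y)-1_E(Y)\big)K(Y-X)\,dY.
$$
A family of sets $E_t$ moves by fractional mean curvature if its outer normal velocity is $-H_{E_t}$. For subgraphs $E_t=\{(x,y)\in\R^N\times\R:y<u(x,t)\}$, integration in $y$ turns this law into
\begin{equation}\label{eq:flow}
\de_tu=\sqrt{1+|\n u|^2}\;PV\int_{\R^N}F\bigg(\frac{u(x+z,t)-u(x,t)}{|z|}\bigg)\frac{dz}{|z|^{N+s}},
\end{equation}
where $F(p):=\int_0^p(1+\tau^2)^{-(N+1+s)/2}d\tau$. Since $F$ is bounded, the equation makes sense whatever the size of $u$ away from $x$.

\begin{definition}
Let $\Omega\subset\R^N$ be open and let $I$ be an interval. A function $u:\R^N\times I\to\R$, measurable in $x$, is a \emph{solution in $\Omega\times I$} if $D_x^ku$ and $D_x^k\de_tu$ exist and are continuous in $\Omega\times I$ for all $k\geq0$, and \eqref{eq:flow} holds in $\Omega\times I$. An \emph{entire solution with datum $u_0$} is a solution in $\R^N\times(0,\infty)$ which is continuous in $\R^N\times[0,\infty)$ and equals $u_0$ at $t=0$.
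\end{definition}

Weak solutions of the fractional flow were constructed in \cite{Im,CS,CMP}. Classical solutions exist for a short time if the initial surface is regular enough, see \cite{JL1} for bounded sets and \cite{AFW,MW} for graphs. For entire graphs, S\'aez and Valdinoci \cite{SV} showed that global bounds on the gradient and on the fractional mean curvature are propagated. The best long time result known to us is due to Cesaroni and Novaga \cite{CN}: the flow is smooth for all $t>0$ if $u_0$ is globally Lipschitz \emph{and} its graph has bounded fractional mean curvature. Julin and La Manna \cite[Introduction]{JL2} record as an open problem whether the curvature assumption can be removed. We remove both assumptions.

\begin{theorem}\label{th:existence}
Let $N\geq1$ and $s\in(0,1)$. For every continuous function $u_0:\R^N\to\R$ there exists an entire solution with datum $u_0$.
\end{theorem}

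As in the local case, the theorem follows from two interior estimates. The first is the main new point of the paper.

\begin{theorem}\label{th:gradient}
Let $N\geq1$ and $s\in(0,1)$.
\begin{itemize}
\item[$(i)$] Let $u$ be a solution in $B_r\times(0,T]$, with $\osc_{B_r}u(\cdot,t)\leq M$ for all $t\in(0,T]$. Then
\begin{equation}\label{eq:gradient}
\sup_{B_{r/2}}|\n u(\cdot,T)|\leq C\bigg(1+\frac{r^{1+s}}{T}\bigg)\bigg(1+\frac Mr\bigg)^{N+1+s}.
\end{equation}
\item[$(ii)$] For all $M\geq C$ and $T\in(0,c]$, there is an entire solution with $|u|\leq M+1$ in $B_1\times[0,T]$ and
$$
\sup_{B_{1/2}}|\n u(\cdot,T)|\geq c\,T^{-1}M^{N+1+s}.
$$
\end{itemize}
Here $c,C>0$ depend only on $N$ and $s$.
\end{theorem}

For solutions independent of $t$, inequality \eqref{eq:gradient} is the gradient estimate of Cabr\'e and Cozzi \cite{CC} for nonlocal minimal graphs, with the same exponent. Their proof uses a Moser iteration on the surface, based on density and perimeter estimates that come from minimality. These tools are not available for an evolving graph, and our proof needs no upper bound on the area.

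\begin{theorem}\label{th:higher}
Let $u$ be a solution in $B_r\times[-r^{1+s},0]$, with $|\n u|\leq L$ in this set. Then, for every $k\geq1$,
$$
r^{k-1}|D_x^ku|+r^{k-1+s}|D_x^{k-1}\de_tu|\leq C(N,s,k,L)\qquad\text{in }B_{r/2}\times[-r^{1+s}/2,0].
$$
\end{theorem}

This is a parabolic counterpart of the estimates of Fall \cite{Fall} for Lipschitz graphs with prescribed nonlocal mean curvature. In both theorems, $u$ is only assumed to be measurable outside $B_r$.

\subsection{Application I: Uniformly continuous data and ancient solutions}
Part $(ii)$ of the next theorem answers the question in \cite{JL2}.

\begin{theorem}\label{th:uc}
Let $u_0:\R^N\to\R$ be uniformly continuous.
\begin{itemize}
\item[$(i)$] There is exactly one entire solution $u$ with datum $u_0$, and it belongs to $C^\infty(\R^N\times(0,\infty))$.
\item[$(ii)$] If $u_0$ is $L$-Lipschitz, then $|\n u|\leq L$ and
$$
|D_x^ku(x,t)|\leq C(N,s,k,L)\,t^{-\frac{k-1}{1+s}}\qquad\text{for all $k\geq2$, $x\in\R^N$ and $t>0$.}
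$$
\end{itemize}
\end{theorem}

Since the estimates are scale invariant, they also yield a Bernstein type theorem.

\begin{corollary}\label{cor:ancient}
Let $u$ be a solution in $\R^N\times(-\infty,0]$, and suppose that $\osc_{B_r}u(\cdot,t)\leq Cr$ whenever $r\geq1$ and $-r^{1+s}\leq t\leq0$. Then $u$ is an affine function of $x$, independent of $t$.
\end{corollary}

\subsection{Application II: Nonuniqueness}
Without a condition at infinity, the analogy with \eqref{eq:MCF} breaks down.

\begin{theorem}\label{th:nonunique}
For every $N\geq1$ and $s\in(0,1)$, there exist a function $u_0\in C^\infty(\R^N)$ and two different entire solutions with datum $u_0$.
\end{theorem}

Examples of fattening for sets with a singular boundary were given in \cite{CDNV}. Here the initial surface and both evolutions are smooth graphs, and the ambiguity comes from infinity. The datum is explicit, see \eqref{eq:datum}. Its subgraph looks like a sequence of finer and finer arrays of vertical strips, each of density $1/2$. Each array is an unstable equilibrium, and the side on which it falls is determined by the next one.

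\subsection{The method}
Theorem \ref{th:higher} is proved along the lines of \cite{Fall}, from which we take two ideas. First, the contribution of the far field to the curvature of a graph is as regular as the graph is near the point considered, so that it can be moved to the right hand side. Second, the coefficient of the remaining operator, written in polar coordinates, is as regular as $\n u$. Therefore a H\"older estimate for $\n u$ starts a Schauder bootstrap.

For the flow, one must first bound $\n u$ and prove that it is H\"older continuous. The equation for $\de_iu$ has a drift proportional to $H_{E_t}$, which is not known to be bounded. We obtain both estimates from a weak Harnack inequality for the parabolic Jacobi operator, Proposition \ref{prop:harnack}. Its proof is a maximum principle argument with a cutoff function, in the tradition of \cite{Ko,EH2}. The use of the vertical component of the normal as a supersolution follows \cite{CC,SV}, and the device of letting the amplitude of the barrier solve an ODE is due to Silvestre \cite{Si}. The new ingredient is Lemma \ref{lem:deviation}. It shows that the errors produced by the cutoff, including the drift, are absorbed by the potential of the Jacobi operator. For convex sets, an inequality between the fractional mean curvature and this potential appears in \cite{CSV}.

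Section \ref{s:prelim} fixes the notation and localizes the equation. The Harnack inequality is proved in Section \ref{s:apriori}. Theorem \ref{th:gradient}$(i)$ is derived in Section \ref{s:grad}, and Theorem \ref{th:higher} in Section \ref{s:schauder}. The remaining statements are proved in Section \ref{s:main}, and one barrier computation is left to the Appendix.

\section{Notation and preliminary results}\label{s:prelim}

\subsection{Notation}
Open balls are denoted by $B_r(x)$ in $\R^N$ and by $\cB_r(X)$ in $\R^{N+1}$; the centre is omitted when it is the origin. Functions of $x$ are also regarded as functions of $X=(x,y)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$ and $s$. For $\beta\notin\N$, $C^\beta$ is the usual H\"older space, whose norm includes the supremum norm. We fix a radial function $\eta_0\in C_c^\infty(B_3)$ with $0\leq\eta_0\leq1$ and $\eta_0=1$ in $B_{5/2}$.

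Given a solution in $\Omega\times I$, we let $E_t$ be its subgraph and $\Sigma_t$ its graph over $\Omega$, and we often drop the index $t$. We put
$$
W:=\sqrt{1+|\n u|^2},\qquad\nu:=(-\n u,1)/W,\qquad d\sigma=W\,dx,\qquad H:=H_{E_t}.
$$
The derivative along the normal trajectories $\dot X=-H\nu$ is denoted by $D_t$. The class of solutions is invariant under translations, under $u\mapsto-u$, and under the scaling $u\mapsto r^{-1}u(rx,r^{1+s}t)$.

For a function $a(x,z)$ which is even in $z$, we write
$$
\Delta_zv(x):=v(x+z)+v(x-z)-2v(x),\qquad\cL_av(x):=\int_{\R^N}\Delta_zv(x)\,\frac{a(x,z)}{|z|^{N+1+s}}\,dz.
$$
If $0<\beta'-\beta<1-s$, then $\|\Delta_zv\|_{C^\beta}\leq C\min(1,|z|^{1+s+\beta'-\beta})\|v\|_{C^{1+s+\beta'}}$. Hence, with norms taken on $\R^N$,
\begin{equation}\label{eq:La}
\|\cL_av\|_{C^\beta}\leq C(N,s,\beta,\beta')\,\sup_z\|a(\cdot,z)\|_{C^\beta}\,\|v\|_{C^{1+s+\beta'}}\qquad\text{for all }\beta'>\beta.
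\end{equation}

\subsection{Preliminary results}
Following \cite{Fall}, we write difference quotients in polar coordinates $z=r\theta$:
\begin{equation}\label{eq:polar}
p_u(x,z):=\frac{u(x+z)-u(x)}{|z|}=\int_0^1\n u(x+\tau r\theta)\cdot\theta\,d\tau.
\end{equation}
The second expression is valid when the segment $[x,x+z]$ lies in $\Omega$. We define
$$
a[u](x,z):=\frac{W(x)}2\int_0^1F'\big(\tau p_u(x,z)-(1-\tau)p_u(x,-z)\big)\,d\tau.
$$
This function is even in $z$, and $0<a[u]\leq W/2$. Since $F$ is odd, symmetrization in $z$ shows that \eqref{eq:flow} reads $\de_tu=\cL_{a[u]}u$. The next lemma contains the two observations borrowed from \cite{Fall}.

\begin{lemma}\label{lem:local}
Let $u$ be a solution in $B_\rho\times I$ and let $0<d<\rho$. Let $\chi\in C_c^\infty(B_d)$ be radial, with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Then
\begin{equation}\label{eq:local}
\de_tu=\cL_{\chi(z)a[u]}u+W\,\Gamma(x,u(x,t),t)\qquad\text{in }B_\rho\times I,
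\end{equation}
where $|D_X^k\Gamma(X,t)|\leq C(N,s,k,\chi)$ for all $k\geq0$. Moreover, suppose that $\|\n u(\cdot,t)\|_{C^\beta(B_\rho)}\leq L$ and $|z|\leq d$. Then, at time $t$, the function $a[u](\cdot,z)$ has a positive lower bound in $B_{\rho-d}$, and both $a[u](\cdot,z)$ and $p_u(\cdot,z)$ are bounded in $C^\beta(B_{\rho-d})$. These bounds depend only on $N,s,\beta,L,\rho$ and $d$.
\end{lemma}

\begin{proof}
Splitting $K$ into $\chi(z)K$ and $(1-\chi(z))K$, where $Z=(z,Z_{N+1})$, we get \eqref{eq:local} with
$$
\Gamma(X,t):=\int_{\R^{N+1}}\big(1_{E_t}(X+Z)-\tfrac12\big)(1-\chi(z))K(Z)\,dZ.
$$
This is the convolution of a function bounded by $1/2$ with a smooth function all of whose derivatives are integrable. The other assertions follow from \eqref{eq:polar}, because $F'$ is smooth and positive.
\end{proof}

We shall use the following comparison argument several times. Let $G_t$ be smoothly moving open sets with $\overline{G_0}\subset E_0$, and suppose that $\de G_t$ touches $\de E_t$ for the first time at a point $X$ where the equation holds. Then the outer normal velocity $V$ of $G_t$ at $X$ satisfies
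\begin{equation}\label{eq:contact}
V\geq-H_{E_t}(X)=-H_{G_t}(X)+\int_{\R^{N+1}}(1_{E_t}-1_{G_t})(Y)K(Y-X)\,dY,
\end{equation}
and the last integral is nonnegative. Formula \eqref{eq:contact} remains true if the inclusion $G_t\subset E_t$ is only known in a neighbourhood of $X$.

\begin{lemma}\label{lem:balls}
There is $\kappa=\kappa(N,s)>0$ with the following property. Let $u$ be a solution in $\Omega\times(0,T]$ which is continuous in $\Omega\times[0,T]$. If $\cB_r(Y)\subset E_0\cap(\Omega\times\R)$ and $\kappa t<r^{1+s}$, then $E_t$ contains the ball with centre $Y$ and radius $(r^{1+s}-\kappa t)^{1/(1+s)}$. In particular, if $B_r(x)\subset\Omega$ and $\kappa t<r^{1+s}$, then
\begin{equation}\label{eq:height}
\inf_{B_r(x)}u(\cdot,0)-r\leq u(x,t)\leq\sup_{B_r(x)}u(\cdot,0)+r.
\end{equation}
\end{lemma}

\begin{proof}
With $\kappa:=(1+s)H_{\cB_1}$, these balls move by fractional mean curvature. By \eqref{eq:contact}, a slightly smaller ball which shrinks slightly faster never touches $\de E_t$. This gives the first statement. Applying it to $u$ and to $-u$, we get \eqref{eq:height}.
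\end{proof}

We next define the Jacobi operator in a way which requires no regularity of $E$ outside $\Omega\times\R$. A \emph{cutoff at $X\in\Sigma$} is a smooth function $\eta:\R^{N+1}\to[0,1]$ with bounded gradient, equal to $1$ near $X$, and supported in $\Omega'\times\R$ for some $\Omega'\subset\subset\Omega$. We put
$$
\cT_\eta(X):=\int_E\n_Y\big[(1-\eta(Y))K(Y-X)\big]\,dY\in\R^{N+1}.
$$
For two cutoffs $\eta,\eta'$, the divergence theorem gives
\begin{equation}\label{eq:two-cutoffs}
\cT_\eta(X)=\cT_{\eta'}(X)+\int_\Sigma(\eta'-\eta)(Y)K(Y-X)\,\nu(Y)\,d\sigma(Y).
\end{equation}
For $w\in C_c^\infty(\Sigma)$, we define
\begin{equation}\label{eq:Jacobi}
\begin{aligned}
\cJ w(X):={}&PV\int_\Sigma\big(w(Y)-w(X)\,\eta(Y)\,\nu(X)\cdot\nu(Y)\big)K(Y-X)\,d\sigma(Y)\\
&-w(X)\,\nu(X)\cdot\cT_\eta(X).
\end{aligned}
\end{equation}
By \eqref{eq:two-cutoffs}, this does not depend on $\eta$. The formal choice $\eta\equiv1$ gives the usual fractional Jacobi operator, whose potential is $\int_\Sigma(1-\nu(X)\cdot\nu(Y))K(Y-X)\,d\sigma$. The following is a localized form of the evolution equation for the normal in \cite{SV}.

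\begin{lemma}\label{lem:normal}
Let $u$ be a solution, let $\eta$ be a cutoff at $X\in\Sigma_t$, and let $\xi\in\R^{N+1}$. Then, at the point $X$,
$$
(D_t-\cJ)(\eta\,\xi\cdot\nu)=\xi\cdot\cT_\eta\qquad\text{and}\qquad(D_t-\cJ)(\eta/W)\geq0.
$$
\end{lemma}

\begin{proof}
Since the normal velocity is $-H$, we have $D_t\nu=\n_\Sigma H$. Let $K_\e(Z):=(|Z|^2+\e^2)^{-(N+1+s)/2}$ and $H_\e(X):=\frac12\int K_\e-\int_EK_\e(Y-X)\,dY$. For a vector $\tau$ tangent to $\Sigma$ at $X$, the divergence theorem gives
$$
\tau\cdot\n H_\e(X)=\int_\Sigma\eta\,\tau\cdot\nu\,K_\e(Y-X)\,d\sigma+\int_E\tau\cdot\n_Y\big[(1-\eta)K_\e(Y-X)\big]\,dY.
$$
Write $\Sigma$ near $X$ as a graph over its tangent plane. The first integrand is then odd, up to an error $O(|Y-X|^{1-N-s})$ which is integrable and uniform in $\e$. Hence $H_\e$ and its tangential gradient converge locally uniformly as $\e\to0$, and
$$
\tau\cdot\n_\Sigma H(X)=PV\int_\Sigma\eta\,\tau\cdot\nu\,K(Y-X)\,d\sigma+\tau\cdot\cT_\eta(X).
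$$
The choice $\tau=\xi-(\xi\cdot\nu(X))\nu(X)$ gives the first identity. For $\xi=e_{N+1}$ we have $\xi\cdot\nu=1/W$, and integration in the vertical variable gives
$$
e_{N+1}\cdot\cT_\eta(X)=\int_{\R^N}\big(1-\eta(x',u(x'))\big)K\big((x',u(x'))-X\big)\,dx'\geq0.\qedhere
$$
\end{proof}

\section{A priori estimates for the Jacobi operator}\label{s:apriori}

Let $E$ be smooth near $X\in\de E$, and let $P:=\{Y:(Y-X)\cdot\nu(X)<0\}$ be its tangent half-space at $X$. We measure the deviation of $E$ from $P$ by
$$
\cD(X):=\int_{E\triangle P}K(Y-X)\,dY.
$$
Since $H_E(X)=\int(1_P-1_E)K(Y-X)\,dY$, we have $|H_E(X)|\leq\cD(X)$.

\begin{lemma}\label{lem:deviation}
Let $E\subset\R^{N+1}$ be a measurable set which is smooth in a neighbourhood of $\overline{\cB_r(X)}$, where $X\in\de E$. Then
$$
\cD(X)\leq Cr\int_{\de E\cap\cB_r(X)}\big(1-\nu(X)\cdot\nu(Y)\big)K(Y-X)\,d\sigma(Y)+Cr^{-s}.
$$
\end{lemma}

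\begin{proof}
We may assume that $X=0$, and we put $e:=\nu(0)$. The complement of $\cB_r$ contributes at most $Cr^{-s}$ to $\cD(0)$. In $\cB_r\setminus\{0\}$, consider the vector field
$$
V(Y):=-\big(|Y|^{-s}-r^{-s}\big)|Y|^{-N-1}\,Y.
$$
It satisfies $\mathrm{div}\,V=sK$ and $|V|\leq|Y|K$, it vanishes on $\de\cB_r$, and it is tangent to $\de P$. Its flux through $(E\triangle P)\cap\de\cB_\e$ is $O(\e^{1-s})$, because this set has area $O(\e^{N+1})$. We apply the divergence theorem in $E\setminus P$ and in $P\setminus E$, and we then use that $\mathrm{sgn}(Y\cdot e)\,V\cdot e\leq0$. This gives
\begin{align*}
s\int_{(E\triangle P)\cap\cB_r}K\,dY&=\int_{\de E\cap\cB_r}\mathrm{sgn}(Y\cdot e)\,V\cdot\nu\,d\sigma\\
&\leq\int_{\de E\cap\cB_r}\mathrm{sgn}(Y\cdot e)\,V\cdot(\nu-e)\,d\sigma\leq\int_{\de E\cap\cB_r}|Y|\,|\nu-e|\,K\,d\sigma.
\end{align*}
As $|\nu-e|^2=2(1-e\cdot\nu)$, we have, for $|Y|\leq r$,
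$$
|Y|\,|\nu-e|\leq r(1-e\cdot\nu)+\frac{|Y|^2}{2r}\leq\frac{3r}2(1-e\cdot\nu)+\frac{|Y|^2}{2r}\,e\cdot\nu.
$$
It remains to observe that, by the divergence theorem in $E\cap\cB_r$,
$$
\int_{\de E\cap\cB_r}|Y|^{1-N-s}\,e\cdot\nu\,d\sigma\leq C\int_{\cB_r}|Y|^{-N-s}\,dY+Cr^{1-s}\leq Cr^{1-s}.\qedhere
$$
\end{proof}

In the rest of this section, $u$ is a solution in $B_3\times[0,T]$, where $T\leq1$, and $\osc_{B_2}u(\cdot,t)\leq M$ for all $t$. We let $\Sigma_t'$ be the graph over $B_2$, so that
\begin{equation}\label{eq:k0}
K(Y-X)\geq k_0:=(4+M)^{-N-1-s}\qquad\text{for }X,Y\in\Sigma_t'.
\end{equation}
We fix $\zeta\in C^\infty(\R^N)$ with $0\leq\zeta\leq1$, $\zeta=1$ in $B_1$ and $\{\zeta>0\}=B_2$, and we put $\phi:=\zeta^2$.

\begin{lemma}\label{lem:cutoff}
There is $C_*=C_*(N,s)>0$ such that
$$
\cJ\phi-D_t\phi\geq\frac{k_0}2\int_{\Sigma_t'}\phi\,d\sigma-C_*\zeta^{1-s}\qquad\text{on }\Sigma_t'.
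$$
\end{lemma}

\begin{proof}
Fix $X\in\Sigma_t'$, and write $e:=\nu(X)$, $\zeta_0:=\zeta(X)$ and $K=K(Y-X)$. Let $r:=\e\zeta_0$, where $\e=\e(N,s)\in(0,1)$ is to be chosen. We take it so small that $\zeta_0/2\leq\zeta\leq2\zeta_0$ in $\cB_{2r}(X)$. Until $\e$ is fixed, the constants $C$ do not depend on it. Let $\eta\in C_c^\infty(\cB_{2r}(X))$ be a cutoff which is radial about $X$, equals $1$ in $\cB_r(X)$, and satisfies $|\n\eta|\leq2/r$. By \eqref{eq:Jacobi},
$$
\cJ\phi(X)=S+PV\int_\Sigma g\,e\cdot\nu\,d\sigma-\zeta_0^2\,e\cdot\cT_\eta(X),
$$
where
$$
S:=\int_\Sigma\phi\,(1-\eta\,e\cdot\nu)K\,d\sigma,\qquad g(Y):=(\phi(Y)-\phi(X))\,\eta(Y)K.
$$
The integrand of $S$ is nonnegative, and $|\cT_\eta(X)|\leq Cr^{-1-s}$.

Since $|\n\phi|\leq C\zeta_0$ in $\cB_{2r}(X)$, we have $|g|\leq C\zeta_0|Y-X|K$ and $|\n g|\leq C\zeta_0K$. We apply the divergence theorem to the field $ge$ in $E\setminus\cB_\delta(X)$ and in $P\setminus\cB_\delta(X)$, subtract, and let $\delta\to0$. The terms on $\de\cB_\delta(X)$ differ by $O(\delta^{1-s})$, so that
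$$
PV\int_\Sigma g\,e\cdot\nu\,d\sigma=PV\int_{\de P}g\,d\sigma+\int_{\R^{N+1}}(1_E-1_P)\,e\cdot\n g\,dY.
$$
In the first term on the right, the linear part of $\phi(Y)-\phi(X)$ cancels by symmetry, and what remains is bounded by $Cr^{1-s}$. The second term is bounded by $C\zeta_0\cD(X)$, and so is $|D_t\phi(X)|=|H\,e\cdot\n\phi|(X)$. Now $\phi\geq\zeta_0^2/4$ and $\eta=1$ in $\cB_r(X)$, so Lemma \ref{lem:deviation} gives
$$
\zeta_0\cD(X)\leq C\e S+C\e^{-s}\zeta_0^{1-s}.
$$
Altogether,
$$
\cJ\phi(X)-D_t\phi(X)\geq(1-C\e)S-C\e^{-1-s}\zeta_0^{1-s}.
$$
We fix $\e$ with $C\e\leq1/2$. Finally, by \eqref{eq:k0} and the divergence theorem,
$$
S\geq k_0\int_\Sigma\phi\,d\sigma-k_0\int_Ee\cdot\n(\phi\eta)\,dY\geq k_0\int_\Sigma\phi\,d\sigma-C\zeta_0^2.\qedhere
$$
\end{proof}

We can now prove the weak Harnack inequality.

\begin{proposition}\label{prop:harnack}
Let $w=w(x,t)\geq0$ be of class $C^1$ in $B_3\times[0,T]$, with $w(\cdot,t)\in C_c^\infty(B_3)$. Regard $w(\cdot,t)$ as a function on $\Sigma_t$, and assume that $D_tw\geq\cJ w$ on $\Sigma_t'$ for all $t$. Put $\mu(t):=\int_{\Sigma_t'}w\,d\sigma$. Then, for $x\in B_1$ and $t\in[0,T]$,
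\begin{itemize}
\item[$(i)$] $w(x,t)\geq c(N,s)\,(1+M)^{-N-1-s}\,t\,\min_{[0,T]}\mu$;
\item[$(ii)$] $w(x,t)\geq c(N,s,M)\int_0^t\mu(\tau)\,d\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m\in C^1([0,T])$ be nonnegative, with $m(0)=0$, and put $v:=w-m\phi$. By Lemma \ref{lem:cutoff}, and since $\int\phi\,d\sigma\geq|B_1|$, we have on $\Sigma_t'$
\begin{equation}\label{eq:v}
D_tv-\cJ v+\frac{k_0}4\int_{\Sigma_t'}v\,d\sigma\geq\frac{k_0}4\mu+m\Big(\frac{k_0}4|B_1|-C_*\zeta^{1-s}\Big)-m'\zeta^2.
\end{equation}

We claim that $v\geq0$ if the right hand side of \eqref{eq:v} is nonnegative. The function $\cJ\eta_0$ is bounded on $\bigcup_t\Sigma_t'$, and we take $\lambda$ larger than its supremum. We have $v\geq0$ at $t=0$ and outside $B_2$. Hence, if the claim fails, $e^{-\lambda t}v$ attains a negative minimum at some $X\in\Sigma_t'$ with $t>0$. At this point $D_tv\leq\lambda v$. The function $\tilde v:=v-v(X)\eta_0$ on $\Sigma_t$ is nonnegative, vanishes at $X$, and satisfies $\tilde v\geq v$. Therefore
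$$
\cJ v(X)-v(X)\cJ\eta_0(X)=\int_{\Sigma_t}\tilde v(Y)K(Y-X)\,d\sigma\geq\frac{k_0}4\int_{\Sigma_t'}v\,d\sigma.
$$
Now \eqref{eq:v} gives $\lambda v(X)\geq v(X)\cJ\eta_0(X)$. Since $v(X)<0$, this contradicts the choice of $\lambda$, and the claim follows.

For $(i)$, we take $m(t):=\frac{k_0\min\mu}{4(1+C_*)}\,t$ and recall that $t\leq1$. For $(ii)$, we choose $\Lambda=\Lambda(N,s,M)>0$ such that $\frac{k_0}4|B_1|-C_*\rho^{1-s}\geq-\Lambda\rho^2$ for all $\rho\in[0,1]$, and we take
$$
m(t):=\frac{k_0}4\int_0^te^{-\Lambda(t-\tau)}\mu(\tau)\,d\tau.
$$
The right hand side of \eqref{eq:v} is then at least $\frac{k_0}4\mu\,(1-\zeta^2)\geq0$.
\end{proof}

\section{Gradient estimates}\label{s:grad}

\begin{proof}[Proof of Theorem \ref{th:gradient}$(i)$]
Let $u$ be as in Section \ref{s:apriori}. By Lemma \ref{lem:normal}, Proposition \ref{prop:harnack} applies to $w=\eta_0/W$, and in this case $\mu\equiv|B_2|$. Hence
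$$
W(0,T)\leq CT^{-1}(1+M)^{N+1+s}.
$$
In the general case, let $x_0\in B_{r/2}$. We rescale so that $B_{r/2}(x_0)$ becomes $B_3$. Then $M$ becomes $6M/r$ and $T$ becomes $T':=(6/r)^{1+s}T$. It suffices to apply the above inequality on the time interval of length $\min(T'/2,1)$ which ends at $T'$.
\end{proof}

The second part of Proposition \ref{prop:harnack} gives the decay of the oscillation of $\n u$. We write $Q_r:=B_r\times[-r^{1+s},0]$.

\begin{proposition}\label{prop:holder}
Let $u$ be a solution in $Q_1$, with $|\n u|\leq L$ in $Q_1$. There exist $\alpha\in(0,1)$ and $C>0$, depending only on $N,s$ and $L$, such that
$$
\|\n u(\cdot,t)\|_{C^\alpha(B_{3/4})}\leq C\qquad\text{for }t\in[-3/4,0].
$$
\end{proposition}

\begin{proof}
We may assume that $L\geq1$. Let $v$ be one of the derivatives $\de_iu$. By translation and scaling, it is enough to find $\alpha$ and $R_0\geq2$, depending only on $N,s,L$, with the following property. If $u$ is a solution in $Q_{R_0}$ with $|\n u|\leq L$ there, then there are closed intervals $[-L,L]=I_0\supset I_1\supset\cdots$ such that
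$$
|I_j|=2L\,6^{-j\alpha}\qquad\text{and}\qquad v(Q_{6^{-j}})\subset I_j.
$$

Suppose that $I_0,\dots,I_j$ have been found, and let $\ell:=|I_j|$. We rescale so that $Q_{6^{-j}}$ becomes $Q_3$. Then $u$ is a solution in $Q_R$, where $R:=3\cdot6^jR_0$, and $Q_{6^{-j-1}}$ becomes $Q_{1/2}$. Replacing $u$ by $-u$ if necessary, we may assume that $g:=v-\min I_j$ is at least $\ell/2$ on at least half of $B_1\times[-1,-1/2]$. Since the intervals are nested, for $t\in[-1,0]$ we have
$$
g\geq0\quad\text{in }B_3,\qquad g\geq-\ell\big((2|x|)^\alpha-1\big)\quad\text{in }B_R\setminus B_3.
$$

Let $\xi:=-e_i-(\min I_j)\,e_{N+1}$, so that $\xi\cdot\nu=g/W$ and $|\xi|\leq2L$. Let $\eta'(x):=\eta_0(3x/R)$. Then $\eta'\geq\eta_0$, and $|\cT_{\eta'}|\leq CR^{-1-s}$ on $\Sigma_t'$. Note also that $2LR^{-1-s}\leq\ell R_0^{-1-s}$. By \eqref{eq:two-cutoffs}, we get $\xi\cdot\cT_{\eta_0}\geq-\theta\ell$ on $\Sigma_t'$, where
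$$
\theta:=C\int_{|x|\geq3}\frac{(2|x|)^\alpha-1}{|x|^{N+1+s}}\,dx+CR_0^{-1-s}.
$$
Since $W\leq2L$, Lemma \ref{lem:normal} shows that the nonnegative function
$$
w:=\frac{\eta_0}W\big(g+2L\theta\ell\,(t+1)\big)
$$
satisfies $D_tw\geq\cJ w$ on $\Sigma_t'$ for $t\in[-1,0]$. Moreover $\int_{\Sigma_t'}w\,d\sigma\geq\int_{B_1}g\,dx$. By Proposition \ref{prop:harnack}$(ii)$ with $M=4L$, there is $c_0=c_0(N,s,L)\in(0,1)$ such that $w\geq c_0\ell$ in $B_1\times[-1/2,0]$. Hence $g\geq(c_0-2L\theta)\ell$ in $Q_{1/2}$.

We now choose $R_0$ so large and $\alpha$ so small that $2L\theta\leq c_0/2$ and $1-c_0/2\leq6^{-\alpha}$. We can then take for $I_{j+1}$ the interval of length $6^{-\alpha}\ell$ which has the same right endpoint as $I_j$.
\end{proof}

\section{Schauder estimates}\label{s:schauder}

We call an exponent $\beta>0$ \emph{admissible} if $\beta+js\notin\N$ for all integers $j\geq0$. For functions on $\R^N\times[0,T]$, we put $\|v\|_\beta:=\sup_t\|v(\cdot,t)\|_{C^\beta(\R^N)}$.

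\begin{lemma}\label{lem:schauder}
Let $\beta$ be admissible, $\lambda>0$ and $T\leq1$. Let $a(x,z,t)$ and $f(x,t)$ be measurable, with $a$ even in $z$, $a\geq\lambda$, $\sup_z\|a(\cdot,z,\cdot)\|_\beta\leq1/\lambda$ and $\|f\|_\beta<\infty$. Then the problem
$$
\de_tv=\cL_av+f\quad\text{in }\R^N\times[0,T],\qquad v(\cdot,0)=0,
$$
understood after integration in $t$, has a unique solution with $\|v\|_{1+s+\beta}<\infty$. Moreover
$$
\|v\|_{1+s+\beta}\leq C(N,s,\beta,\lambda)\,\|f\|_\beta.
$$
\end{lemma}

\begin{proof}
For $\beta<1$, the statement is a special case of the existence and uniqueness theorem in H\"older classes of Mikulevi\v{c}ius and Pragarauskas \cite{MP}, which requires no regularity of $a$ in $z$ or $t$.

Assume the statement for exponents smaller than an integer $k\geq1$, and let $\beta\in(k,k+1)$. Choose an admissible $\beta'\in(\beta-1,k)$, and let $v$ be the solution obtained for this exponent. Write $v_h:=(v(\cdot+h)-v)/|h|$, and define $f_h$ and $a_h$ in the same way. Then
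$$
\de_tv_h=\cL_av_h+f_h+\cL_{a_h}\big(v(\cdot+h)\big).
$$
By \eqref{eq:La}, the last two terms are bounded by $C\|f\|_\beta$ in the norm $\|\cdot\|_{\beta-1}$, uniformly in $h$. We apply the statement for $\beta-1$ and let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:higher}]
We may assume that $r=1$ and $u(0,0)=0$. By \eqref{eq:height}, used on finitely many consecutive time intervals, $|u|\leq C(N,s,L)$ in $Q_1$. Let $\beta$ be admissible, let $0<4d<\rho\leq3/4$, and suppose that
\begin{equation}\label{eq:induction}
\|u(\cdot,t)\|_{C^{1+\beta}(B_\rho)}\leq L'\qquad\text{for }t\in[-\rho,0].
\end{equation}
We show that \eqref{eq:induction} then holds with $\beta+s$ and $\rho-4d$ in place of $\beta$ and $\rho$, with a bound depending only on $N,s,\beta,\rho,d$ and $L'$.

Let $\chi$ be as in Lemma \ref{lem:local}, and put $a_0:=\chi(z)a[u]$. Let $\psi(x,t)$ be a smooth function with compact support in $B_{\rho-3d}\times(-\rho,0]$, equal to $1$ in $B_{\rho-4d}\times[-\rho+4d,0]$. By \eqref{eq:local}, the function $v:=\psi u$ satisfies, for $x\in B_{\rho-d}$,
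$$
\de_tv-\cL_{a_0}v=\psi W\,\Gamma(x,u,t)+u\,(\de_t\psi-\cL_{a_0}\psi)-2\int_{B_d}\frac{p_\psi\,p_u\,a_0}{|z|^{N-1+s}}\,dz=:f.
$$
Both $\cL_{a_0}v$ and $f$ vanish for $|x|\geq\rho-2d$. We extend $f$ by zero. By Lemma \ref{lem:local}, and because $s<1$, it is bounded in the norm $\|\cdot\|_\beta$.

Let $\tilde\psi\in C_c^\infty(B_{\rho-d})$ satisfy $0\leq\tilde\psi\leq1$ and $\tilde\psi=1$ in $B_{\rho-2d}$. The coefficient
$$
a:=\tilde\psi(x)\,a_0+1-\tilde\psi(x)\chi(z)
$$
satisfies the assumptions of Lemma \ref{lem:schauder}, and $\de_tv=\cL_av+f-\cL_{1-\chi}v$ in $\R^N\times[-\rho,0]$. Since $\|\cL_{1-\chi}v\|_\beta\leq C(N,s,\chi)\|v\|_\beta$, that lemma bounds $\|v\|_{1+s+\beta}$, as required.

By Proposition \ref{prop:holder}, \eqref{eq:induction} holds for $\rho=3/4$ and a small admissible $\beta$. Finitely many of the above steps, with $d$ small, bound any given number of derivatives in $x$ on $B_{5/8}\times[-5/8,0]$. The bounds for $D_x^{k-1}\de_tu$ then follow from Lemma \ref{lem:local}.
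\end{proof}

\begin{corollary}\label{cor:compact}
Let $u^j$ be entire solutions whose data converge locally uniformly to $u_0$. Then a subsequence converges, locally uniformly in $\R^N\times[0,\infty)$, to an entire solution with datum $u_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:height}, the $u^j$ are locally uniformly bounded, and they are equicontinuous at each point of $\R^N\times\{0\}$. By Theorem \ref{th:gradient}$(i)$ and Theorem \ref{th:higher}, each $D_x^ku^j$ and $D_x^k\de_tu^j$ is bounded on compact subsets of $\R^N\times(0,\infty)$, uniformly in $j$. Hence a subsequence converges locally uniformly to a function $u$, and its derivatives in $x$ converge locally uniformly for $t>0$. Since $F$ is bounded and Lipschitz, the right hand sides of \eqref{eq:flow} converge locally uniformly for $t>0$ as well. By interpolation, so do the functions $D_x^k\de_tu^j$.
\end{proof}

\section{Proof of the main results}\label{s:main}

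\begin{proof}[Proof of Theorem \ref{th:existence}]
By Corollary \ref{cor:compact}, it suffices to consider $u_0\in C_c^\infty(\R^N)$. More generally, let $u_0$ be bounded together with all its derivatives. Fix an admissible $\beta<1$. For $T\leq1$, let $\mathcal K$ be the set of continuous functions $u$ on $\R^N\times[0,T]$ with $\|u-u_0\|_{1+\beta}\leq1$. This set is convex, and closed for locally uniform convergence. For $u\in\mathcal K$, Lemma \ref{lem:schauder} provides a solution of
$$
\de_tv=\cL_{a[u]}v+\cL_{a[u]}u_0,\qquad v(\cdot,0)=0.
$$
By \eqref{eq:La} and \eqref{eq:polar}, both $\|v\|_{1+s+\beta}$ and $\sup|\de_tv|$ are bounded in terms of $N,s,\beta$ and $\|u_0\|_{C^3}$. By interpolation, $\|v\|_{1+\beta}\leq1$ if $T$ is small in terms of the same quantities. Thus $u\mapsto u_0+v$ maps $\mathcal K$ into a compact subset of $\mathcal K$. This map is continuous, by dominated convergence and the uniqueness in Lemma \ref{lem:schauder}. The Schauder--Tychonoff theorem gives a fixed point $u$, which solves \eqref{eq:flow}. Applying Lemma \ref{lem:schauder} successively with the exponents $\beta+js$, we see that all derivatives of $u$ in $x$ are bounded. By the equation, $u$ is then a solution in $\R^N\times[0,T]$.

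We repeat this construction starting from $u(\cdot,T)$, and so on. By \eqref{eq:height}, $u$ stays bounded on bounded time intervals. By Theorem \ref{th:gradient}$(i)$ and Theorem \ref{th:higher}, so does $\|u(\cdot,t)\|_{C^3}$. Hence the steps exhaust $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uc}]
Let $u$ be any entire solution with a uniformly continuous datum $u_0$. By \eqref{eq:height}, $\sup_x|u(x,t)-u_0(x)|$ is bounded for bounded $t$, and tends to $0$ as $t\to0$. By Theorem \ref{th:gradient}$(i)$ and Theorem \ref{th:higher}, $\n u$, $\de_tu$ and all their derivatives in $x$ are bounded in $\R^N\times[t_0,t_1]$, whenever $0<t_0<t_1$. In view of \eqref{eq:polar}, we may therefore differentiate the identity $\de_tu=\cL_{a[u]}u$ repeatedly in $t$ and $x$ under the integral sign. By induction on the number of time derivatives, $u$ is smooth for $t>0$.

Let $v$ be another entire solution, with a uniformly continuous datum $v_0\geq u_0$. We claim that $u\leq v$. It suffices to show that, for every $\e>0$, the supremum of $u-v-\e t$ over $\R^N\times[t_0,t_1]$ equals its supremum at $t=t_0$, since we may then let $t_0$ and $\e$ tend to $0$. Suppose that it is larger. We translate $u$ and $v$ in $x$ along a maximizing sequence, subtract the same constants from both, and pass to the limit with the above bounds. We obtain two solutions, still called $u$ and $v$, for which the supremum is attained at a time $t>t_0$. At the maximum point, $\n u=\n v$ and $p_u\leq p_v$ for all $z$. Hence $\de_tu\leq\de_tv$ by \eqref{eq:flow}, whereas $\de_tu-\de_tv\geq\e$. This proves the claim, and $(i)$ follows.

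If $u_0$ is $L$-Lipschitz, the claim applied to $v=u(\cdot+h,\cdot)+L|h|$ gives $|\n u|\leq L$. Theorem \ref{th:higher} with $r^{1+s}=t/2$ completes the proof of $(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ancient}]
Letting $r\to\infty$ in Theorem \ref{th:gradient}$(i)$, with initial time $-r^{1+s}$, we see that $\n u$ is bounded. Letting $r\to\infty$ in Theorem \ref{th:higher}, we then get $D_x^2u=0$ and $\de_tu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gradient}$(ii)$}
Let $\Lambda$ be a large number, and let $u$ be the entire solution with the Lipschitz datum
$$
u_0(x):=(1-\eta_0(x))\,\Lambda x_1+\eta_0(x)\max\big(-M,\min(\Lambda x_1,M)\big).
$$
By \eqref{eq:height}, $|u|\leq M+1$ in $B_1\times[0,1/\kappa)$. By uniqueness, $u$ is odd in $x$. By uniqueness and Corollary \ref{cor:compact}, applied to translates of $u$,
\begin{equation}\label{eq:asymptotic}
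u(x,t)-\Lambda x_1\to0\qquad\text{as $|x|\to\infty$, uniformly for $t\in[0,1]$.}
\end{equation}

Let $P:=\{y<\Lambda x_1\}$ and $\Pi:=\de P$. Let $\ell\subset\Pi$ be the set of points $Y=(\tau e_1,\Lambda\tau)$ with $|Y|\geq M$; it consists of two half-lines. Every point of $P\setminus E_0$ satisfies $|x|\leq3$ and $M\leq y<\Lambda x_1$, and therefore lies within distance $3$ of $\ell$. We identify $\Pi$ isometrically with $\R^N$, and define on $\Pi$
$$
\psi_0(\xi):=\int_\ell\varphi(\xi-Y)\,dY,\qquad\psi_1(\xi):=\int_\ell\omega(\xi-Y)\,dY.
$$
Here $dY$ is arc length, $\omega(\xi):=(1+|\xi|^2)^{-(N+1+s)/2}$, and $\varphi\in C_c^\infty(B_5)$ is a fixed nonnegative function with $\varphi\geq4$ in $B_4$. Both $\psi_0$ and $\psi_1$ have gradient bounded by $C$, and $\psi_0\geq4$ within distance $3$ of $\ell$.

Put $\cM v:=\int|\Delta_zv|\,|z|^{-N-1-s}dz$. Splitting this integral at $|z|=(1+|\xi|)/2$, we find that $\cM\omega+\cM\varphi\leq C\omega$. Hence $\cM\psi_0+\cM\psi_1\leq C\psi_1$. For $\e>0$ and $0\leq t\leq1/C_1$, where $C_1\geq1$, let
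$$
\psi:=\e+\psi_0+C_1t\,\psi_1.
$$
Let $G_t$ be the set of points of $P$ whose distance from $\Pi$ exceeds $\psi(\xi,t)$, where $\xi$ is the projection of the point on $\Pi$. Then $\overline{G_0}\subset E_0$. Moreover $|H_{G_t}|\leq\cM\psi\leq C\psi_1$, and the outer normal velocity of $G_t$ is at most $-cC_1\psi_1$, with $c$ and $C$ independent of $C_1$. Thus \eqref{eq:contact} excludes a first contact, if $C_1=C_1(N,s)$ is large. By \eqref{eq:asymptotic}, the sets $\overline{G_t}\setminus E_t$ stay in a fixed compact set, so they are empty.

For $M\geq20$ and $|\xi|\leq M/2$, we have $\psi_0(\xi)=0$ and $\psi_1(\xi)\leq C_2M^{-N-s}$. Let $T\leq1/C_1$ and $h:=2C_1C_2TM^{-N-s}$; then $h<1/2$ if $M$ is large. The distance from $(he_1,M/4)$ to $\Pi$ tends to $h$ as $\Lambda\to\infty$. Hence this point belongs to $G_T\subset E_T$, if $\Lambda$ is large and $\e$ is small. So $u(he_1,T)>M/4$, while $u(0,T)=0$. The mean value theorem concludes the proof.\qed

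\subsection{Proof of Theorem \ref{th:nonunique}}
A solution for $N=1$ gives a solution in any dimension, independent of $x_2,\dots,x_N$, after multiplying time by a constant. We thus take $N=1$. For $|a|<1$, consider the array of vertical strips
$$
\cS_a:=\{(x,y)\in\R^2:\dist(x,4\Z)<1+a\},
$$
which has density $(1+a)/2$. Summing over the strips, we find that
$$
f(a):=-H_{\cS_a}=c_s\sum_{j\geq0}\big[(4j+2-2a)^{-s}-(4j+2+2a)^{-s}\big],
$$
with $c_s>0$. Hence $f(0)=0$, and $\lambda\leq f'\leq\Lambda$ on $[-3/4,3/4]$, for some $\lambda,\Lambda>0$ depending only on $s$. We say that $E\supset\cS$ \emph{in} $U$ if $\cS\cap U\subset E$, and we denote by $U^\rho$ the $\rho$-neighbourhood of $U$.

The next lemma says that the width of the strips is controlled from below by the equation $a'=f(a)+b$, where $b$ is the effect of the far field. It is proved in Section \ref{s:appendix}.

\begin{lemma}\label{lem:strips}
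There is $C_0=C_0(s)$ with the following property. Let $u$ be an entire solution, $X_0\in\R^2$, $R\geq C_0$, $T>0$, $\vartheta>0$ and $b\in\R$. Let $a(t)=a_0+\mu t$, where $|\mu|\leq1$ and $m:=\max_{[0,T]}|a|+\vartheta e^{\Lambda T}\leq1/2$. Assume that, for all $t\in[0,T]$,
\begin{itemize}
\item[$(a)$] $E_0\supset\cS_{a_0}$ and $E_t\supset\cS_{a(t)-\vartheta}$ in $\cB_{2R}(X_0)$;
\item[$(b)$] $\int_{\R^2\setminus\cB_{2R}(X_0)}(1_{E_t}-1_{\cS_0})(Y)K(Y-X)\,dY\geq b$ for all $X\in\cB_R(X_0)$;
\item[$(c)$] $\mu\leq f(a(t))+b-C_0mR^{-s}$.
\end{itemize}
Then $E_t\supset\cS_{a(t)}$ in $\cB_{R/2}(X_0)$ for all $t\in[0,T]$.
\end{lemma}

\begin{corollary}\label{cor:strips}
There are $\tau_0,c_1\in(0,1/8)$ and $C,C_1>0$, depending only on $s$, such that the following holds for every entire solution, every $U\subset\R^2$ and every $t\in[0,\tau_0]$.
\begin{itemize}
\item[$(i)$] If $|a|\leq1/8$ and $E_0\supset\cS_a$ in $U^3$, then $E_t\supset\cS_{a-Ct}$ in $U$.
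\item[$(ii)$] If $0<a\leq c_1$ and $E_0\supset\cS_{-a}$ in $U^{C_1a^{-1/s}}$, then $E_t\supset\cS_{-2a}$ in $U$.
\item[$(iii)$] If $0<a\leq1/8$ and $E_0\supset\cS_a$ in $U^{C_1a^{-1/s}}$, then $E_t\supset\cS_{(1+c_1t)a}$ in $U$.
\end{itemize}
\end{corollary}

\begin{proof}
Statement $(i)$ follows from Lemma \ref{lem:balls}, applied to the discs inscribed in the strips. For the other two, we use Lemma \ref{lem:strips} with $X_0\in U$, $T=\tau_0$, $\vartheta=1/8$ and $R=C_1a^{-1/s}/3$. If $\tau_0$ is small, then $m\leq1/2$, and $(a)$ follows from $(i)$. Condition $(b)$ always holds with $b=-CR^{-s}$. If $C_1$ is large, then $b-C_0mR^{-s}\geq-\lambda a/2$. For $(ii)$, we take $a_0=-a$ and $\mu=-3\Lambda a$, and we require that $3\Lambda\max(\tau_0,c_1)\leq1$. For $(iii)$, we take $a_0=a$ and $\mu=c_1a$, and we require that $c_1\leq\lambda/2$. In both cases $(c)$ holds.
\end{proof}

We turn to the construction of the datum. For $A>4$ and $\gamma\in(0,1)$, let
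$$
D:=\{(x,y):(1+\gamma)/A\leq|x|\leq1/2,\ |y|\leq1\}.
$$
As $A\to\infty$ and $\gamma\to0$, the dilated sets $AD$ exhaust $\{|x|>1\}$. We can therefore fix $A$, $\gamma$ and $b_0>0$ such that
\begin{equation}\label{eq:bias}
\frac1{16}\int_{AD}K(Y-X)\,dY-\frac12\int_{\{|x|>1\}\setminus AD}K(Y-X)\,dY\geq2b_0
\end{equation}
for all $X\in[-3/4,3/4]\times[-2,2]$. We also fix $d>0$ such that $D^{4d}\subset\{1/A<|x|<3/4,\ |y|<2\}$. Let $\varphi\in C^\infty(\R)$ be positive in $(1/A,1)$ and zero elsewhere. We put
$$
\delta_k:=e^{-2^k},\qquad\e_k:=\delta_kA^{-k},\qquad t_k:=4^k\delta_k^{1+s},
$$
and we define
\begin{equation}\label{eq:datum}
u_0(x):=\sum_{k\geq1}\delta_k^{-2}\,\varphi\big(A^{-k}|x|\big)\cos\frac{\pi x}{2\delta_k}.
\end{equation}
The sum is locally finite, so $u_0\in C^\infty(\R)$. Note that $\delta_{k+1}=\delta_k^2$ and $\delta_k=o(\e_k^s)$, and that $t_k$ decreases to $0$ for large $k$. For an entire solution, we consider the property
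\begin{equation}\tag{$P_k$}
E_t\supset\delta_k\cS_{1/8}\quad\text{in }A^kD,\qquad\text{for all }t\in[t_k,t_{k-1}].
\end{equation}

\begin{lemma}\label{lem:cascade}
There is $k_0$ such that the following holds for all $k\geq k_0$. If the datum of an entire solution agrees with \eqref{eq:datum} on $[-A^k,A^k]$, and the solution satisfies $(P_{k+1})$, then it satisfies $(P_k)$.
\end{lemma}

\begin{proof}
Let $T$ be a large number, to be fixed in Step 3 in terms of $s$, $b_0$ and $d$. The statements below hold for $k$ large, uniformly with respect to the solution. We use the rescaled flow $\hat E_\tau:=\delta_k^{-1}E_t$, where $t=\delta_k^{1+s}\tau$. In these variables a set $A^kU$ becomes $\e_k^{-1}U$. The times $t_k$ and $t_{k+1}$ become $4^k$ and $\tau_*:=4^{k+1}\delta_k^{1+s}\leq\delta_k$.

\smallskip
\noindent\textbf{Step 1: The strips are almost at rest.}
Let $U$ be a compact subset of $\{1/A<|x|<1\}$. In Steps 1 and 2, constants may depend on $U$, $T$ and the quantities fixed above, but not on $k$. On $\delta_k\cS_{-\delta_k}\cap A^kU$ we have $u_0(x)\geq c\,\delta_k^{-1}$ and $|y|\leq CA^k$. Hence $\hat E_0\supset\cS_{-\delta_k}$ in $\e_k^{-1}U$. Since $U$ is arbitrary, Corollary \ref{cor:strips}$(i)$ gives
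\begin{equation}\label{eq:wait}
E_t\supset\delta_k\cS_{-C\delta_k}\quad\text{in }A^kU,\qquad\text{for }0\leq t\leq t_{k+1}.
\end{equation}
Next we apply Corollary \ref{cor:strips}$(ii)$ a bounded number of times, starting from $a=C'\e_k^s$. If $C'$ is large, the total width of the layers which are lost is a small multiple of $\e_k^{-1}$. Starting from a slightly larger compact set, we obtain
\begin{equation}\label{eq:rest}
\hat E_\tau\supset\cS_{-C\e_k^s}\quad\text{in }\e_k^{-1}U,\qquad\text{for }0\leq\tau\leq T+1.
\end{equation}

\smallskip
\noindent\textbf{Step 2: The far field widens the strips.}
Consider the functions $1_{\e_k\hat E_\tau}-1_{\e_k\cS_0}$, and note that $\e_k\hat E_\tau=A^{-k}E_t$. Let $\varrho$ be a weak-$*$ limit of these functions in $L^\infty(\R^2)$ as $k\to\infty$, along any sequence of solutions as in the statement and of times $\tau\in[\tau_*,\tau_*+T]$. Clearly $\varrho\geq-1/2$. By $(P_{k+1})$, we have $\varrho\geq1/16$ in $AD$. By \eqref{eq:rest}, $\varrho\geq0$ in $\{1/A<|x|<1\}$. For each fixed $i\geq1$, we have $t\leq t_k\leq t_{k-i+1}$, so \eqref{eq:wait} with $k-i$ in place of $k$ gives $\varrho\geq0$ in $\{A^{-i-1}<|x|<A^{-i}\}$. Thus $\varrho\geq0$ a.e.\ in $\{|x|<1\}$.

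The functions $1_{\R^2\setminus\cB_{2d}(X_0)}K(\cdot-X)$, with $X_0\in D^d$ and $X\in\cB_d(X_0)$, form a relatively compact subset of $L^1(\R^2)$. By \eqref{eq:bias}, their integrals against $\varrho$ are at least $2b_0$. After scaling, it follows that for large $k$ the flow $\hat E_{\tau_*+\tau}$, $\tau\in[0,T]$, satisfies condition $(b)$ of Lemma \ref{lem:strips}, at every centre in $\e_k^{-1}D^d$, with
$$
R=d/\e_k\qquad\text{and}\qquad b=b_0\e_k^s.
$$
We take $\mu=b/2$. By \eqref{eq:wait} and \eqref{eq:rest}, condition $(a)$ holds with $a_0=-C\delta_k$ and $\vartheta=C\e_k^s$. Condition $(c)$ holds because $f(a(\tau))\geq-C\delta_k$ and $mR^{-s}\leq C\e_k^{2s}$, and both $\delta_k$ and $\e_k^{2s}$ are $o(b)$. We conclude that
$$
\hat E_{\tau_*+T}\supset\cS_{a_1}\quad\text{in }\e_k^{-1}D^d,\qquad\text{where }a_1:=\tfrac13b_0T\e_k^s.
$$

\smallskip
\noindent\textbf{Step 3: The instability takes over.}
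We apply Corollary \ref{cor:strips}$(iii)$ on consecutive time intervals of length $\tau_0$, with $a_{j+1}:=\min((1+c_1\tau_0)a_j,1/8)$. The value $1/8$ is reached after $O(\log(1/\e_k))=O(2^k)$ steps, hence before the time $\tau=4^k$. The layers lost up to then have total width at most
$$
C_1\sum_{j\geq0}\big((1+c_1\tau_0)^ja_1\big)^{-1/s}=C(s)\,(b_0T)^{-1/s}\e_k^{-1}.
$$
We fix $T$ so that this is at most $d/(2\e_k)$. We then continue with $a_j=1/8$ up to the time $\tau=t_{k-1}\delta_k^{-1-s}$. Each step now costs a layer of bounded width. The additional loss, multiplied by $\e_k$, is at most
$$
C\e_k\,t_{k-1}\delta_k^{-1-s}\leq C\,t_{k-1}\delta_k^{-s}=C\,4^{k-1}\delta_{k-1}^{1-s},
$$
which tends to $0$. Hence $(P_k)$ holds for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonunique} (completed)]
For large $j$, choose a continuous function which equals $u_0$ for $|x|\leq A^{j-1}$ and equals $2A^j$ for $|x|\geq A^{j-1}+1$. By Theorem \ref{th:existence}, there is an entire solution $u^j$ with this datum. It satisfies $(P_j)$, by \eqref{eq:height} with $r=1$. By Lemma \ref{lem:cascade}, it satisfies $(P_k)$ for all $k_0\leq k\leq j$. By Corollary \ref{cor:compact}, a subsequence converges to an entire solution $u^+$ with datum $u_0$.

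For large $k$, let $x_k$ be an odd multiple of $\delta_k$ with $(x_k,0)\in A^kD$. The point $(x_k,A^k)$ belongs to $\delta_k\cS_{1/8}\cap A^kD$, and so
$$
u^+(x_k,t_k)\geq A^k.
$$
The same argument applies to $-u_0$, with $\cS_a$ replaced throughout by its translate $\cS_a+(2,0)$. Changing the sign of the resulting solution, we get an entire solution $u^-$ with datum $u_0$ and $u^-(x_k,t_k)\leq-A^k$. Thus $u^+\neq u^-$.
\end{proof}

\section{Appendix}\label{s:appendix}

\begin{proof}[Proof of Lemma \ref{lem:strips}]
Fix a smooth function $\psi:\R^2\to[0,1]$ with $\psi=0$ in $\cB_{1/2}$ and $\psi=1$ outside $\cB_1$. For $\e\in(0,\vartheta/2)$, let
\begin{align*}
h(X,t)&:=a(t)-e^{\Lambda t}\Big(\vartheta\,\psi\Big(\frac{X-X_0}R\Big)+\e\Big),\\
G_t&:=\{X=(x,y):\dist(x,4\Z)<1+h(X,t)\}.
\end{align*}
Then $|h|\leq3m/2\leq3/4$, $|\n h|\leq Cm/R$ and $|D^2h|\leq Cm/R^2$. If $C_0$ is large, $\de G_t$ is therefore a union of smooth graphs over the $y$-axis. Their curvature is at most $Cm/R^2$, and their mutual distance is at least $1/2$.

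We first estimate $H_{G_t}$. Let $X\in\de G_t$ and $h_0:=h(X,t)$, so that also $X\in\de\cS_{h_0}$. The disc $\cB_{1/4}(X)$ contributes nothing to $H_{\cS_{h_0}}(X)$, and $O(m/R^2)$ to $H_{G_t}(X)$. A point $Y\in G_t\triangle\cS_{h_0}$ lies within distance
$$
|h(Y,t)-h_0|\leq Cm\min(|Y-X|/R,1)
$$
of $\de\cS_{h_0}$. Hence $|(G_t\triangle\cS_{h_0})\cap\cB_\rho(X)|\leq Cm\rho^2\min(\rho/R,1)$ for $\rho\geq1/4$. Summing over dyadic annuli, and using that $s<1$, we get
\begin{equation}\label{eq:app1}
|H_{G_t}(X)+f(h_0)|\leq CmR^{-s}.
\end{equation}
Similarly, $|(G_t\triangle\cS_0)\cap\cB_\rho(X)|\leq Cm\rho^2$ for $\rho\geq1$. Thus, if $X\in\cB_R(X_0)$,
\begin{equation}\label{eq:app2}
\int_{\R^2\setminus\cB_{2R}(X_0)}|1_{G_t}-1_{\cS_0}|(Y)\,K(Y-X)\,dY\leq CmR^{-s}.
\end{equation}

By $(a)$, we have $E_0\supset\overline{G_0}$ in $\cB_{2R}(X_0)$, and $E_t\supset\overline{G_t}$ in $\cB_{2R}(X_0)\setminus\cB_R(X_0)$ for all $t\in[0,T]$. Suppose that the inclusion $E_t\supset\overline{G_t}$ in $\cB_{2R}(X_0)$ fails at some time. Then there is a first contact, at a time $t>0$ and at a point $X\in\cB_R(X_0)$. The outer normal velocity $V$ of $G_t$ at $X$ differs from $\de_th$ by at most $Cm/R$. Since $f'\leq\Lambda$ and $h_0<a(t)$,
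$$
\de_th(X,t)=\mu-\Lambda\,(a(t)-h_0)\leq\mu-f(a(t))+f(h_0).
$$
On the other hand, \eqref{eq:contact}, \eqref{eq:app1}, \eqref{eq:app2} and $(b)$ give
$$
V\geq f(h_0)+b-CmR^{-s}.
$$
Hence $\mu\geq f(a(t))+b-CmR^{-s}$, which contradicts $(c)$ if $C_0>C$. Therefore $E_t\supset G_t$ in $\cB_{2R}(X_0)$ for all $t\in[0,T]$. The lemma follows by letting $\e\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFW} A. Attiogbe, M. M. Fall and T. Weth, \emph{Short time existence and smoothness of the nonlocal mean curvature flow of graphs}, preprint (2022).

\bibitem{CC} X. Cabr\'e and M. Cozzi, \emph{A gradient estimate for nonlocal minimal graphs}, Duke Math. J. 168 (2019).

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CS} L. Caffarelli and P. E. Souganidis, \emph{Convergence of nonlocal threshold dynamics approximations to front propagation}, Arch. Ration. Mech. Anal. 195 (2010).

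\bibitem{CDNV} A. Cesaroni, S. Dipierro, M. Novaga and E. Valdinoci, \emph{Fattening and nonfattening phenomena for planar nonlocal curvature flows}, Math. Ann. 375 (2019).

\bibitem{CN} A. Cesaroni and M. Novaga, \emph{Fractional mean curvature flow of Lipschitz graphs}, Manuscripta Math. 170 (2023).

\bibitem{CMP} A. Chambolle, M. Morini and M. Ponsiglione, \emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. 218 (2015).

\bibitem{CSV} E. Cinti, C. Sinestrari and E. Valdinoci, \emph{Convex sets evolving by volume-preserving fractional mean curvature flows}, Anal. PDE 13 (2020).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Sharp estimates for mean curvature flow of graphs}, J. Reine Angew. Math. 574 (2004).

\bibitem{DS} P. Daskalopoulos and M. S\'aez, \emph{Uniqueness of entire graphs evolving by mean curvature flow}, J. Reine Angew. Math. 796 (2023).

\bibitem{EH1} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989).

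\bibitem{EH2} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991).

\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature III}, J. Geom. Anal. 2 (1992).

\bibitem{Fall} M. M. Fall, \emph{Regularity results for nonlocal equations and applications}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{Im} C. Imbert, \emph{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. 11 (2009).

\bibitem{JL1} V. Julin and D. A. La Manna, \emph{Short time existence of the classical solution to the fractional mean curvature flow}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 37 (2020).

\bibitem{JL2} V. Julin and D. A. La Manna, \emph{Convergence of the volume preserving fractional mean curvature flow for convex sets}, arXiv:2307.03912.

\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2, Amer. Math. Soc., 1986.

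\bibitem{MW} B.-V. Matioc and C. Walker, \emph{The nonlocal mean curvature flow of periodic graphs}, preprint (2022).

\bibitem{MP} R. Mikulevi\v{c}ius and H. Pragarauskas, \emph{On the Cauchy problem for integro-differential operators in H\"older classes and the uniqueness of the martingale problem}, Potential Anal. 40 (2014).

\bibitem{SV} M. S\'aez and E. Valdinoci, \emph{On the evolution by fractional mean curvature}, Comm. Anal. Geom. 27 (2019).

\bibitem{Si} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011).

\end{thebibliography}

\end{document}
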